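\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bG}{\mathbf G}
\newcommand{\bM}{\mathbf M}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Exponential filling in arithmetic groups]
{A short proof of the exponential filling bound for arithmetic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
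The thick part of the symmetric space of a non-cocompact irreducible
arithmetic lattice of real rank $r$ contains $(r-1)$-cycles of volume
$O(L^{r-1})$ whose fillings in the thick part have volume at least $e^{cL}$.
Wortman proved this for most relative root systems, and Leuzinger and Young
completed the general case using homogeneous dynamics. We give a short proof
for all types and ranks. The cycles are dilates of one piecewise flat cycle,
found by counting dimensions in a group ring. The lower bound is one
application of Stokes' theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bG$ be a connected semisimple $\Q$-group that is almost simple over
$\Q$ and $\Q$-isotropic. Let $r$ be its real rank and put $\Gamma=\bG(\Z)$.
Let $X$ be the symmetric space of $\bG(\R)$, with base point $o$, and let
$X(D)$ be the closed $D$-neighborhood of $\Gamma o$. Chains are Lipschitz
singular chains, with integer coefficients unless stated otherwise, and
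$0$-cycles have total coefficient zero. For a cycle $Y$, let $v_X(Y)$ be the
infimum of the volumes of the chains in $X$ with boundary $Y$. The letters
$c$ and $C$ denote positive constants that may change from line to line.

\begin{theorem}\label{t:main}
There are $c,C,D_0>0$ such that for every sufficiently large $L$ there is an
$(r-1)$-cycle $Y_L$ in $X(D_0)$ with the following properties.
\begin{enumerate}
\item $\vol Y_L\le CL^{r-1}$ and $0<v_X(Y_L)\le CL^r$.
\item For every $D$, every chain $B$ in $X(D)$ with $\partial B=Y_L$, even
with real coefficients, satisfies $\vol B\ge e^{cL-CD}$.
\end{enumerate}
\end{theorem}

Following Wortman \cite{W}, let $X_\Z\subset X$ be a contractible subspace at
finite Hausdorff distance from $\Gamma o$. As in \cite{W}, we take $X_\Z$
large enough to contain a given bounded neighborhood of the orbit, here
$X(D_0)$. (For the usual invariant models no enlargement is needed; see
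\S\ref{s:model}.) Define $v_\Z$ like $v_X$, using chains in $X_\Z$, and put
\[
R(V)=\sup\frac{v_\Z(Y)}{v_X(Y)},
\]
where $Y$ ranges over the $(r-1)$-cycles in $X_\Z$ with $\vol Y\le V$ and
$v_X(Y)>0$. Since $X_\Z\subset X(D)$ for some $D$, Theorem~\ref{t:main}
immediately gives the following.

\begin{corollary}\label{c:main}
For all large $L$ we have $R(CL^{r-1})\ge e^{cL}$. Thus, for large $V$,
\[
R(V)\ge \exp\bigl(cV^{1/(r-1)}\bigr)\quad\text{if } r\ge2,
\qquad R(V)=\infty\quad\text{if } r=1 .
\]
\end{corollary}

\subsection*{The normalization in Wortman's theorem}
Corollary~\ref{c:main} is the main theorem of \cite{W}, without its
restriction on the root system and with one necessary correction. That theorem
is printed as $R(L)\ge e^{CL}$. However, the cycles in its proof have volume
$O(L^{r-1})$, so the inequality proved there is the one above. For $r\le 2$
the printed inequality follows from Corollary~\ref{c:main}. For each $r\ge3$
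it is false as printed: in \S\ref{s:sharp} we show that the exponent $1/(r-1)$
is optimal already for Hilbert modular groups. (If cycles with real
coefficients are allowed, then multiplying $Y_L$ by small scalars gives
$R\equiv\infty$. Under that reading the printed inequality follows from
Theorem~\ref{t:main} in every rank.)

\subsection*{Previous results}
Epstein and Thurston proved the exponential bound for $\mathrm{SL}_n(\Z)$
\cite{E}. Leuzinger and Pittet proved it for $r=2$ and conjectured it in
general \cite{LP}. Wortman \cite{W} proved it for the relative types $A_n$,
$B_n$, $C_n$, $D_n$, $E_6$ and $E_7$, where some maximal $\Q$-parabolic
subgroup has abelian unipotent radical. He joins pieces of flats by products
of faces with unipotent cubes and checks by a sign computation that the result
is a cycle. He then bounds its fillings using a horoball theorem of Hattori,
projection to a horosphere, slicing, and distortion in a nilpotent group.

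Leuzinger and Young treated $\Q$-rank one in \cite{LY1}, and all types with
$r\ge3$ in \cite[Theorem~1.3]{LY2}. Their general proof finds a sphere in a
random flat by means of the equidistribution estimates of Kleinbock and
Margulis. That sphere can leave the thick part. To reach the exponent
$1/(r-1)$, they repair it using their polynomial filling inequalities below
the rank.

\subsection*{What is new}
The contribution of this paper is the proof. It covers all types and ranks at
once, and uses no dynamics, no filling inequalities in lower dimensions, no
description of the thick part by horoballs, and no case analysis. There are
three points.
\begin{itemize}
\item We replace unipotent translates of a flat polytope by the asymptotic
pieces of Weyl chambers with a common vertex. Their faces then match exactly,
so no connecting cells are needed.
\item The condition that these pieces form a cycle is a linear system in a
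group ring, and a dimension count solves it. Commutativity is irrelevant.
\item One differential form detects all dilates of this cycle, and its
derivative decays exponentially. Fillings need not be projected or sliced.
\end{itemize}

Several ingredients are borrowed ideas, all proved again here. The solvable
subgroup and the polytope of \S\ref{s:arith} are those of \cite{W}, which
builds on \cite{E} and \cite{BW}. Coning a cycle at infinity from a point deep
in a cusp appears in \cite{BW} and \cite{LY1}. The dimension count is Tamari's
argument for the Ore condition \cite{T}. The Jacobian estimate in
\S\ref{s:form} is the one Hindawi uses to study higher divergence
\cite[Lemma~4.1 and Appendix~A]{Hi}.

Besides the basic structure theory of reductive groups and symmetric spaces,
the proof of Theorem~\ref{t:main} uses four classical facts.
\begin{itemize}
\item[(F1)] A connected semisimple $\Q_p$-group has a $\Q_p$-anisotropic
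maximal torus \cite[Theorem~6.21]{PR}.
\item[(F2)] If the reductive part of a connected $\Q$-group $\mathbf H$ is
$\Q$-anisotropic, then $\mathbf H(\Z)$ is cocompact in $\mathbf H(\R)$
\cite[Theorem~4.12]{PR}.
\item[(F3)] Finitely generated nilpotent groups have polynomial growth
\cite{Wo}.
\item[(F4)] Let $\fg=\mathfrak k\oplus\fp$ be the Cartan decomposition at $o$,
and define $\Exp\colon\fp\to X$ by $\Exp\xi=e^\xi o$. After translation back
to $o$ by $e^{-\xi}$, the differential of $\Exp$ at $\xi$ is
$\sinh(\ad\xi)/\ad\xi$ \cite[Ch.~IV, Theorem~4.1]{He}.
\end{itemize}
Changing the base point or the invariant metric only changes constants. We use
the metric given by the Killing form, and choose $o$ below.

\section{The arithmetic input}\label{s:arith}

Let $\bM\bU$ be a Levi decomposition over $\Q$ of a maximal proper
$\Q$-parabolic subgroup of $\bG$. Put $U=\bU(\R)$, and write
$\fg=\fu^-\oplus\fm\oplus\fu$ for the corresponding decomposition of the real
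Lie algebra. The maximal $\Q$-split central torus $\bS$ of $\bM$ has dimension
one, and its Lie algebra contains an element whose eigenvalues on $\fu$ are
all negative. The group $\bM$ is the centralizer of $\bS$, so it has real
rank~$r$.

We recall the standard reason that $\bM$ has a maximal $\Q$-torus $\bT$ of
$\Q$-rank $1$ and real rank $r$. Put $\bM'=[\bM,\bM]$ and fix a prime $p$.
Choose a maximal torus of $\bM'$ over $\R$ of maximal real rank and, by (F1),
an anisotropic one over $\Q_p$. Over each field, the conjugates of the regular
elements in the Lie algebra of the chosen torus form a nonempty open set,
because the conjugation map is a submersion at regular elements. Since $\Q$ is
dense in $\R\times\Q_p$, some rational element of $\operatorname{Lie}\bM'$
lies in both open sets. Its connected centralizer $\bT'$ in $\bM'$ is a
$\Q$-anisotropic maximal torus of maximal real rank. Take
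$\bT=Z(\bM)^\circ\,\bT'$.

Let $\fa\cong\R^r$ be the Lie algebra of the maximal $\R$-split subtorus of
$\bT$. Choose $o$ so that $\fa\subset\fp$, and let $K$ be the stabilizer of
$o$. Let $\Psi$ be the set of roots of $\fa$ in $\fu$, with multiplicities
$m_\beta\geq1$. Define
\[
\chi=\sum_{\beta\in\Psi}m_\beta\beta,\qquad
\Delta=\{H\in\fa:\ \chi(H)=-1,\ \ \beta(H)\le0\text{ for all }\beta\in\Psi\}.
\]
The open cone on which all $\beta\in\Psi$ are negative is nonempty, since it
meets the Lie algebra of $\bS$. So we can fix a regular element $H_0\in\Delta$
with $\beta(H_0)<0$ for all $\beta\in\Psi$.

\begin{lemma}\label{l:arith}\leavevmode
\begin{enumerate}
\item[(a)] $U\exp(\ker\chi)\,o\subset X(D_1)$ for some $D_1$.
\item[(b)] $d(e^Ho,\Gamma o)\ge c\chi(H)-C$ for all $H\in\fa$.
\item[(c)] $\Delta$ is a compact polytope of dimension $r-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $\Q$-character $\det\Ad|_\fu$ of $\bT$ is nontrivial on $\bS$. Hence
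the identity component $\bT^1$ of its kernel is $\Q$-anisotropic. Now apply
(F2) to $\bT^1\bU$, whose real points contain $U\exp(\ker\chi)$.

(b) Let $w\in\bigwedge^{\dim\fu}\fg$ be the wedge product of a rational basis
of $\fu$, so that $e^{-H}w=e^{-\chi(H)}w$. The vectors in $\Gamma w$ are
nonzero and have bounded denominators, so their norms are at least some
$\varepsilon>0$. By the Cartan decomposition, each $g\in\bG(\R)$ acts with
norm at most $Ce^{\kappa d(o,go)}$, for a fixed $\kappa>0$. Thus, for
$\gamma\in\Gamma$,
\[
\varepsilon\le|\gamma^{-1}w|=|(\gamma^{-1}e^H)\,e^{-H}w|
\le Ce^{\kappa d(\gamma o,\,e^Ho)-\chi(H)} .
\]

(c) The subalgebra generated by $\fu$ and $\fu^-$ is normalized by $\fm$, so
it is an ideal. It is nonzero and defined over $\Q$, so it is $\fg$. If all
$\beta\in\Psi$ vanish on $H\in\fa$, then $H$ centralizes $\fu$ and $\fu^-$,
and hence $H=0$. Thus $\Psi$ spans $\fa^*$. On $\Delta$ we have
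$-1\le\beta\le0$ for every $\beta\in\Psi$, so $\Delta$ is compact. It contains
a neighborhood of $H_0$ in the hyperplane $\chi=-1$.
\end{proof}

\section{The cycle}

For each $\beta\in\Psi$, let $u_\beta\in U$ be the exponential of a nonzero
vector in the root space of $\beta$. It has infinite order, and it commutes
with $e^H$ whenever $\beta(H)=0$.

\begin{lemma}\label{l:ore}
There is a finitely supported function $\lambda\colon U\to\Z$ with
$\lambda(1)\ne0$ whose sum over every coset $u\langle u_\beta\rangle$, for
$u\in U$ and $\beta\in\Psi$, is zero.
\end{lemma}

\begin{proof}
Put $n=|\Psi|$, and let $W_j$ be the set of products of at most $j$ of the
elements $u_\beta^{\pm1}$. By (F3), there is a $j$ with
$|W_{j+1}|<(1+\frac1n)|W_j|$. Right multiplication by $1-u_\beta$ is injective
on the group ring $\Q[U]$, because $u_\beta$ has infinite order. So each of
the $n$ subspaces $\Q[W_j](1-u_\beta)$ of $\Q[W_{j+1}]$ has codimension less
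than $|W_j|/n$. They therefore share a nonzero element $\lambda$, and its
coset sums vanish. Clear denominators, and translate on the left to make
$\lambda(1)\ne0$.
\end{proof}

If $U$ is abelian, as in \cite{W}, one can simply take
$\lambda=\prod_\beta(1-u_\beta)$.

For $u\in U$ and $H\in\fa$, exactly one constant-speed geodesic ray from $o$
stays at bounded distance from the ray $t\mapsto ue^{tH}o$, $t\geq0$. Let
$\theta_u(H)\in\fp$ be its initial velocity. Note that $\theta_1(H)=H$.

\begin{lemma}\label{l:theta}
The maps $\theta_u\colon\fa\to\fp$ have the following properties.
\begin{enumerate}
\item[(a)] $d(\Exp(t\theta_u(H)),\,ue^{tH}o)\le d(o,uo)$ for $t\ge0$.
\item[(b)] On each closed Weyl chamber, $\theta_u=\Ad(k)$ for some $k\in K$.
\item[(c)] If $\beta(H)=0$, then $\theta_u(H)$ depends only on the coset
$u\langle u_\beta\rangle$.
\item[(d)] If $u\ne1$, then $H_0\notin\theta_u(\fa)$.
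\end{enumerate}
\end{lemma}

\begin{proof}
(a) The distance is a bounded convex function of $t\geq 0$, so it is
nonincreasing.

(b) Write $u=kb$ with $k\in K$ and $b\in AN$, using the Iwasawa decomposition
for which the given chamber is positive. For $H$ in that chamber,
$e^{-tH}be^{tH}$ is bounded for $t\ge0$. So $ue^{tH}o$ stays at bounded
distance from $ke^{tH}o=\Exp(t\Ad(k)H)$.

(c) The point $uu_\beta e^{tH}o=ue^{tH}u_\beta o$ is at constant distance from
$ue^{tH}o$.

(d) If $\theta_u(H)=H_0$, then
\[
e^{-tH_0}ue^{tH}=(e^{-tH_0}ue^{tH_0})\,e^{t(H-H_0)},\qquad t\ge 0,
\]
is bounded in the closed subgroup $U\rtimes\exp\fa$. Hence its first factor is
bounded in $U$. Since $\beta(H_0)<0$ for all $\beta\in\Psi$, this forces
$u=1$.
\end{proof}

Orient $\Delta$ and triangulate it so that each simplex lies in a closed Weyl
chamber. By (b), the formula
\[
z=\sum_{u\in U}\lambda(u)\,\theta_u(\Delta)
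\]
defines a polyhedral $(r-1)$-chain in $\fp\setminus\{0\}$.

\emph{The chain $z$ is a cycle.} Indeed, each simplex $\sigma$ of
$\partial\Delta$ lies in $\ker\beta$ for some $\beta\in\Psi$. By (c), the
simplex $\theta_u(\sigma)$ depends only on $u\langle u_\beta\rangle$. So
$\sum_u\lambda(u)\theta_u(\sigma)=0$ by Lemma~\ref{l:ore}. When $r=1$, the
same lemma shows that $z$ has total coefficient zero.

For $L>0$, let $z_L$ be the image of $z$ under $\xi\mapsto\Exp(L\xi)$. It is a
cycle in $X$.

\section{The form}\label{s:form}

\begin{lemma}\label{l:form}
There are a smooth $(r-1)$-form $\omega$ on $X$ and a $\delta>0$ such that
$\int_{z_L}\omega=1$ for all large $L$, and
$|d\omega|_x\le Ce^{-\delta d(o,x)}$ for all $x\in X$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the unit sphere of $\fp$, let
$q\colon\fp\setminus\{0\}\to\Sigma$ be the radial projection, and put
$\xi_0=q(H_0)$. For $\xi\in\Sigma$, the operator $(\ad\xi)^2$ on $\fp$ is
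symmetric and nonnegative. Since $H_0$ is regular, its kernel for $\xi=\xi_0$
is $\fa$. By continuity and Lemma~\ref{l:theta}(d), there are $\delta>0$ and a
neighborhood $\Omega$ of $\xi_0$ in $\Sigma$ such that:
\begin{itemize}
\item for $\xi\in\Omega$, at most $r$ eigenvalues of $(\ad\xi)^2|_\fp$,
counted with multiplicity, are less than $\delta^2$;
\item $\Omega$ misses the finitely many compact sets $q(\theta_u(\Delta))$
with $u\ne1$ and $\lambda(u)\ne0$.
\end{itemize}
The map $q$ embeds $\Delta$ in $\Sigma$, and $H_0$ is an interior point of
$\Delta$. So there is a smooth $(r-1)$-form $\eta$ on $\Sigma$, supported in
$\Omega$, with $\int_{q(\Delta)}\eta=1/\lambda(1)$. Then $\int_{q(z)}\eta=1$.

Put $\pi=q\circ\Exp^{-1}\colon X\setminus\{o\}\to\Sigma$. Let $\omega$ be
$\pi^*\eta$ multiplied by a smooth function that is $0$ near $o$ and $1$
outside the unit ball about $o$. For large $L$ the cycle $z_L$ lies outside
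this ball, and $\pi(z_L)=q(z)$. Hence $\int_{z_L}\omega=1$.

It remains to bound $d\omega=\pi^*d\eta$ at points $x=\Exp(t\xi)$ with $t>1$
and $\xi\in\Omega$. Choose an orthonormal eigenbasis of $(\ad\xi)^2|_\fp$ that
contains $\xi$, whose eigenvalue is $0$, and translate it to $x$ by
$e^{t\xi}$. The map $d\pi$ kills the radial vector. By (F4), it sends any
other basis vector, with eigenvalue $\mu^2$ and $\mu\geq0$, to a vector of
length
\[
\frac{\mu}{\sinh(t\mu)}\le\frac1t\le1,
\]
where the left side means $1/t$ if $\mu=0$. Any $r$ of the basis vectors
include either the radial vector or one with $\mu\ge\delta$. Therefore
\[
|d\omega|_x\le \frac{C\delta}{\sinh(t\delta)}\le Ce^{-\delta t}. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{t:main}}

Put $g_L=e^{-LH_0}$ and $Y_L=g_Lz_L$.

\emph{Location.} A point of $Y_L$ has the form $g_L\Exp(L\theta_u(H))$ with
$H\in\Delta$ and $\lambda(u)\ne0$. By Lemma~\ref{l:theta}(a), it is within
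$d(o,uo)$ of
\[
g_Lue^{LH}o=(g_Lug_L^{-1})\,e^{L(H-H_0)}o\ \in\ U\exp(\ker\chi)\,o .
\]
By Lemma~\ref{l:arith}(a), $Y_L$ lies in $X(D_0)$, where
$D_0=D_1+\max_{\lambda(u)\ne0}d(o,uo)$.

\emph{Upper bounds.} By Lemma~\ref{l:theta}(b), $\Exp\circ\,\theta_u$ is an
isometric embedding on each Weyl chamber. So $\vol Y_L\le CL^{r-1}$, and the
geodesic cone over $Y_L$ with vertex $g_Lo$ fills $Y_L$ with volume at most
$CL^r$.

\emph{Lower bounds.} Let $B$ be a real chain in $X$ with $\partial B=Y_L$. By
Stokes' theorem and Lemma~\ref{l:form},
\[
1=\int_{z_L}\omega=\int_{g_L^{-1}B}d\omega
\le Ce^{-\delta\,d(g_Lo,\,B)}\vol B .
\]
In particular $v_X(Y_L)\geq 1/C>0$. Since $\chi(-LH_0)=L$,
Lemma~\ref{l:arith}(b) gives $d(g_Lo,\Gamma o)\ge cL-C$. If $B$ lies in
$X(D)$, then $d(g_Lo,B)\ge cL-C-D$, and so
\[
\vol B\ge C^{-1}e^{\delta(cL-C-D)} .
\]
After adjusting the constants, this is assertion (2) for large $L$. \qed

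\section{Two complements on the statement}

Neither complement is used in the proof above.

\subsection{The choice of $X_\Z$}\label{s:model}
Corollary~\ref{c:main} holds for every $\Gamma$-invariant, cocompact,
contractible submanifold with corners $X_\Z\subset X$, whether or not it
contains $X(D_0)$.

To see this, take a torsion-free subgroup $\Gamma'\le\Gamma$ of finite index,
and smoothly triangulate the pair
$(\Gamma'\backslash X,\Gamma'\backslash X_\Z)$. The inclusion is a homotopy
equivalence, so there is a piecewise linear retraction. It lifts to an
equivariant retraction $f\colon X\to X_\Z$. By cocompactness, $f$ has bounded
displacement and bounded local Lipschitz constant on $X(D_0)$. Hence
$Y_L'=f(Y_L)$ has volume $O(L^{r-1})$. The geodesic homotopy from $Y_L$ to
$Y_L'$ also has volume $O(L^{r-1})$, and it lies in a fixed
$X(D)\supset X_\Z$. Therefore
\[
v_X(Y'_L)\le CL^r,\qquad v_\Z(Y'_L)\ge e^{cL-CD}-CL^{r-1}.
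\]
Finally, Stokes' theorem on the homotopy gives
$\int_{g_L^{-1}Y_L'}\omega\to1$. As $d\omega$ is bounded, $v_X(Y'_L)>0$ for
large $L$.

\subsection{The exponent is optimal}\label{s:sharp}
Let $F$ be a totally real number field of degree $r\ge2$, and let
$\bG=\mathbf R_{F/\Q}\mathbf{SL}_2$. This group has relative type $A_1$ and
real rank $r$, so the theorem of \cite{W} applies to it. The space $X$ is a
product of $r$ upper half-planes, with coordinates $(x_j,y_j)$ and, after
scaling, metric $\sum(dx_j^2+dy_j^2)/y_j^2$. Take the usual model $X_\Z$: the
complement of a $\Gamma$-invariant family of open horoballs with disjoint
closures, each congruent to $\{y_1\cdots y_r>1\}$. By shrinking the horoballs,
one can make $X_\Z$ contain any given $X(D)$.

\begin{proposition}
For this group, $R(V)\le\exp(CV^{1/(r-1)})$. In particular, if $r\ge3$, no
bound $R(V)\ge e^{cV}$ holds for all large $V$.
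\end{proposition}

\begin{proof}
On the horoball $\{y_1\cdots y_r>1\}$ put $s=(y_1\cdots y_r)^{1/r}$, and map
each $(x_j,y_j)$ to $(x_j,y_j/s)$. This map is an orthogonal projection in the
coordinates $\log y_j$, and it stretches the $x_j$-directions by $s$. The
distance to the boundary of the horoball is $\sqrt r\log s$. Doing this in
every horoball defines a retraction $\rho\colon X\to X_\Z$ whose local
Lipschitz constant at distance $t$ from $X_\Z$ is at most $e^t$.

We may compute filling volumes with integral currents. By the Federer--Fleming
deformation theorem \cite{FF}, applied at arbitrarily small scales, this
changes them by at most a bounded factor. In a Hadamard manifold, an integral
$(r-1)$-cycle of mass at most $V$ has a mass-minimizing filling, of mass at
most $CV^{r/(r-1)}$ \cite{We}.

Let $B$ be such a filling in $X$ of a cycle $Y$ in $X_\Z$ with $\vol Y\le V$.
Let $x$ be a point of the support of $B$, at distance $t$ from $Y$. For
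$0<\tau<t$, let $m(\tau)>0$ be the mass of $B$ in the ball of radius $\tau$
about $x$. For almost every $\tau$, the boundary of this part of $B$ has mass
at most $m'(\tau)$. Minimality and the isoperimetric inequality then give
$m\le C(m')^{r/(r-1)}$, that is, $(m^{1/r})'\ge c$. Integrating, we obtain
\[
ct^r\le\operatorname{mass}B\le CV^{r/(r-1)}.
\]
So $B$ lies within $CV^{1/(r-1)}$ of $X_\Z$. Thus $\rho(B)$ fills $Y$ in
$X_\Z$ with mass at most $\exp(CV^{1/(r-1)})\operatorname{mass}B$. This proves
the bound for $V\geq1$, which is the range in which it is asserted.
\end{proof}

\end{document}
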